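# Erdős's conjecture on perturbations of the squares, and its multiplicative analogue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős conjectured that a set obtained from the squares by changing $o(\sqrt X)$ elements up to $X$ is never a sumset $A+B$ with $|A|,|B|\ge2$. We prove this in a sharp form: every such sumset differs from the squares in at least $\sqrt X-O(X^{19/40+\varepsilon})$ elements up to $X$, and the leading constant is best possible. The analogous statement holds for every polynomial of degree at least two. We also prove the remaining case $k=2$ of the multiplicative conjecture of Hajdu and Sárközy, and determine all polynomials for which its analogue holds. The proofs rest on a structural result about Sidon-type subsets of sumsets in abelian groups.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$. For $S\subseteq\mathbb N_0$ put $S(X)=|S\cap[0,X]|$. A set is *additively reducible* if it equals $A+B$ with $A,B\subseteq\mathbb N_0$ and $|A|,|B|\ge2$. It is *multiplicatively reducible* if it equals $AB=\{ab:a\in A,\ b\in B\}$ with $A,B\subseteq\mathbb N$ and $|A|,|B|\ge2$. The sets $A,B$ may be finite or infinite. We call $R$ a *small perturbation* of $S$ if $(R\triangle S)(X)=o(S(X))$.

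### 1.1. The problems and previous results

We follow the formulations in Yip [13].

**Conjecture A (Erdős).** Every small perturbation of the set of squares is additively irreducible.

In 1965, Sárközy and Szemerédi [11] proved irreducibility when the number of changes up to $X$ is
$$o\big(X^{1/2}\,2^{-(3+\varepsilon)\log X/\log\log X}\big).$$
To our knowledge this has remained the best result, and it is recorded as such in [13] and [8]. Bienvenu [1] and Leonetti [10] proved related results of a probabilistic or generic nature.

**Conjecture B (Hajdu and Sárközy [7]).** For $k\ge2$, every small perturbation of $\{x^k+1:x\in\mathbb N\}$ is multiplicatively irreducible.

Hajdu and Sárközy, continuing their study of multiplicative decompositions of polynomial sequences [6], proved this in [7] when the number of changes is
$$o\big(X^{1/k}\exp(-(\log2+\varepsilon)\log X/\log\log X)\big).$$
Yip [13] proved Conjecture B for $k\ge3$, with any nonzero shift in place of $1$. The case $k=2$ remained open.

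### 1.2. New results

Throughout, $f\in\mathbb Q[x]$ satisfies $f(\mathbb Z)\subseteq\mathbb Z$, has degree $k\ge2$, and has positive leading coefficient. Put $P=f(\mathbb N)\cap\mathbb N$. For some $c_f>0$,
$$P(X)=c_fX^{1/k}+O(1).\tag{1}$$
The implied constants in Theorems 1 and 2 may depend on $f,A,B,m,\varepsilon$, but not on $X$.

**Theorem 1.** Let $m\ge2$, let $A,B\subseteq\mathbb N_0$ each have at least $m$ elements, and put $R=A+B$. For every $\varepsilon>0$,
$$(R\setminus P)(X)\ \ge\ (m-1)\,(R\cap P)(X)-O\big(X^{\frac{19}{20k}+\varepsilon}\big).\tag{2}$$
Consequently every additively reducible set $R$ satisfies
$$(R\triangle P)(X)\ \ge\ P(X)-O\big(X^{\frac{19}{20k}+\varepsilon}\big).\tag{3}$$
In particular, Conjecture A is true.

The constants $m-1$ in (2) and $1$ in (3) are best possible. Indeed, for $A=\{0,\dots,m-1\}$ and $B=P$ we have $P\subseteq R$ and $(R\setminus P)(X)\le(m-1)P(X)$.

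Thus a set is irreducible as soon as it differs from the squares in at most $0.99\sqrt X$ elements up to $X$, for some unbounded sequence of $X$. Also, if $A,B$ are both infinite and $A+B$ contains a positive proportion of the squares, then $(A+B)(X)/\sqrt X\to\infty$.

**Theorem 2.** Suppose that $f$ has at least two distinct complex roots. Let $A=\{a_1<a_2<\cdots\}$ and $B=\{b_1<b_2<\cdots\}$ be subsets of $\mathbb N$, each with at least $m\ge2$ elements. Put $R=AB$ and $\lambda=\max(a_m/a_1,\,b_m/b_1)$. For every $\varepsilon>0$,
$$(R\setminus P)(\lambda X)\ \ge\ (m-1)\,(R\cap P)(X)-O\big(X^{\frac{11}{12k}+\varepsilon}\big).\tag{4}$$
Consequently
$$\liminf_{X\to\infty}\frac{(R\triangle P)(X)}{P(X)}\ \ge\ \lambda^{-1/k},\tag{5}$$
so every small perturbation of $P$ is multiplicatively irreducible. In particular, Conjecture B is true for all $k\ge2$.

If instead $f$ has only one complex root, then $P$ differs from a multiplicatively reducible set in finitely many elements.

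With $m=2$, equality holds in (5) for $A=\{1,q\}$ and $B=P$, where $q$ is any large integer. This example appears in [13].

The combinatorial content of these theorems is most easily stated for finite sets. For real $g\ge1$, call a subset $S$ of an abelian group *$g$-Sidon* if $|S\cap(S+d)|\le g$ for all $d\ne0$.

**Theorem 3.** Let $A,B$ be finite nonempty subsets of an abelian group, and let $S$ be $g$-Sidon. Then
$$|S\cap(A+B)|\ \le\ \frac{|A+B|}{\min(|A|,|B|)}+50\,g^{1/2}|A+B|^{9/10}.$$

**Corollary 4.** Let $S\subseteq\mathbb N_0$ be infinite. Suppose that $S\cap[0,X]$ is $g(X)$-Sidon, where $g(X)=o(S(X)^{1/5})$. Then every small perturbation of $S$ is additively irreducible.

The main term in Theorem 3 is attained when $S$ is a translate $a+B$ and the translates of $B$ by elements of $A$ are disjoint. Shkredov [12] recorded the bound $|S\cap(A+B)|\le|B|+|A|\sqrt{g|B|}$ and gave refinements of it. In the special case $B=-A$, his estimates imply the bound $O(g^{1/2}|A-A|^{9/10})$. Theorem 3 treats two unrelated summands of arbitrary sizes, which is what Conjecture A requires.

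### 1.3. The method

We use the approach of Croot and Yip [4, §§2.2 and 3.1] to "robust" Diophantine tuples, in which only some pairs produce a perfect power. One records those pairs in a graph, uses arithmetic to exclude a complete bipartite subgraph, and applies the Kővári–Sós–Turán theorem [9]. Related graph arguments occur in [5, 7, 12, 13].

In [4], the density of the graph comes from the pigeonhole principle. Here no density is given. Even if almost all *elements* of $A+B$ are squares, most *pairs* $(a,b)$ might have their sums among the few exceptions. The exchange inequality (7) below, an injection in the spirit of Ruzsa's triangle inequality, overcomes this. It shows that a small sumset can contain many squares only if nearly all of them lie in a few translates $a+B$ and $A+b$. Replacing $a$ or $b$ by another element of $A$ or $B$ then produces almost disjoint sets of non-squares.

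The additive results use nothing deeper than the divisor bound $\tau(n)\ll_\varepsilon n^\varepsilon$. Conjecture A itself is proved by the end of Section 3.

## 2. Sidon subsets of sumsets

We use the Kővári–Sós–Turán theorem in the following form.

**Lemma 5.** Let $F_1,\dots,F_J$ be subsets of a finite set $Y$ with $|F_i\cap F_j|\le g$ for $i\ne j$. Then
$$\sum_j|F_j|\le|Y|+J\sqrt{g|Y|}.$$

*Proof.* Let $\sigma=\sum_j|F_j|$. By Cauchy–Schwarz,
$$\sigma^2\le|Y|\sum_{i,j}|F_i\cap F_j|\le|Y|(\sigma+gJ^2).$$
If $\sigma>|Y|$, then $(\sigma-|Y|)^2\le\sigma(\sigma-|Y|)\le gJ^2|Y|$. ∎

Given $A$ and $B$, a *star* is a set contained in $a+B$ for some $a\in A$, or in $A+b$ for some $b\in B$. We write $r_{A\pm B}(z)$ for the number of pairs $(a,b)\in A\times B$ with $a\pm b=z$.

**Proposition 6.** Let $A,B$ be finite subsets of an abelian group, and let $T\subseteq A+B$ be a $g$-Sidon set of size $n\ge1$.

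(a) If $|A+B|\le\rho$ and $n\ge49g^{1/2}\rho^{9/10}$, then $T$ contains a star of size at least $g\rho^{3/5}$.

(b) If $|A||B|\le p$ and $n\ge33g^{1/2}p^{3/4}$, then $T$ contains a star of size at least $gp^{1/2}$.

*Proof.* For each $s\in T$ fix one representation $s=a_s+b_s$ with $a_s\in A$ and $b_s\in B$. The pairs $(a_s,b_s)$ are the $n$ edges of a bipartite graph on disjoint copies of $A$ and $B$. Let $D$ be its maximum degree. The sums along the edges at one vertex form a star, so it suffices to bound $D$ from below.

If $b$ is a common neighbour of $a\ne a'$, then $a+b\in T\cap(T+a-a')$. Hence two vertices of $A$ have at most $g$ common neighbours. The same holds for two vertices of $B$. Put
$$w=\max\{3D,\ (16gn)^{2/3}\}.$$

**Step 1.** We find $U,V\subseteq T$ such that
$$|U|,|V|\ge n/4,\quad\text{and}\quad (s,t)\mapsto(a_s,b_t)\ \text{ is at most $w$-to-one on }U\times V.\tag{6}$$

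List the $n$ numbers $\deg a_s$, for $s\in T$, in nondecreasing order. Let $u$ be the entry in position $\lceil n/4\rceil$. Define $v$ in the same way from the numbers $\deg b_s$. Set
$$U=\{s\in T:\deg a_s\le u\},\qquad V=\{t\in T:\deg b_t\le v\}.$$
Then $|U|,|V|\ge n/4$, and the map in (6) is at most $uv$-to-one. It remains to show that $uv\le w$.

If $u\le3$ or $v\le3$, then $uv\le3D$. Suppose that $u,v\ge4$, and put
$$A'=\{a\in A:\deg a\ge u\},\qquad B'=\{b\in B:\deg b\ge v\}.$$
Then $|A'|\le n/u$ and $|B'|\le n/v$. Fewer than $n/4$ edges have $a_s\notin A'$, and fewer than $n/4$ have $b_s\notin B'$. So at least $n/2$ edges join $A'$ to $B'$. Apply Lemma 5 to the neighbourhoods in $B'$ of the vertices of $A'$. This gives
$$\frac n2\le\frac nv+\frac nu\sqrt{\frac{gn}{v}}.$$
Since $v\ge4$, we obtain $u^2v\le16gn$. By symmetry $uv^2\le16gn$. Multiplying, we get $uv\le(16gn)^{2/3}$, and (6) follows.

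**Step 2: proof of (b).** By (6), $n^2/16\le wp$. If $w=(16gn)^{2/3}$, this gives $n^4\le2^{20}g^2p^3$, that is, $n\le32g^{1/2}p^{3/4}$. This contradicts the hypothesis. Hence $w=3D$, and
$$D\ge \frac{n^2}{48p}\ge gp^{1/2}.$$

**Step 3: the exchange inequality.** Put $R=A+B$. For all $s,t\in T$,
$$r_{A+B}(a_s+b_t)\ \le\ r_{R+R}(s+t).\tag{7}$$
Indeed, suppose that $a+b=a_s+b_t$ with $a\in A$ and $b\in B$. Then
$$s+t=(a+b_s)+(a_t+b),$$
and both brackets lie in $R$. Distinct representations $(a,b)$ have distinct $a$, so they give distinct first brackets. This proves (7).

**Step 4: proof of (a).** Put
$$M=\frac{2^{11}g\rho^2}{n^2},\qquad Z=\{z:r_{R+R}(z)>M\}.$$
Then $|Z|\le\rho^2/M$. Since $T$ is $g$-Sidon,
$$\sum_zr_{T+T}(z)^2=\sum_dr_{T-T}(d)^2\le n^2+gn^2\le2gn^2.$$
By Cauchy–Schwarz, the number of pairs $(s,t)\in T^2$ with $s+t\in Z$ is at most
$$(2gn^2\rho^2/M)^{1/2}=n^2/32.$$
Since $|U||V|\ge n^2/16$, at least $n^2/32$ pairs $(s,t)\in U\times V$ have $s+t\notin Z$. By (7), each of them satisfies $r_{A+B}(a_s+b_t)\le M$.

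On the other hand, at most $M\rho$ pairs $(a,b)\in A\times B$ satisfy $r_{A+B}(a+b)\le M$, because there are at most $\rho$ possible sums. By (6), it follows that $n^2/32\le wM\rho$. That is,
$$w\ge\frac{n^4}{2^{16}g\rho^3}.$$
If $w=(16gn)^{2/3}$, cubing gives $n^{10}\le2^{56}g^5\rho^9$. This contradicts the hypothesis, since $49^{10}>2^{56}$. Hence $w=3D$, and
$$D\ge\frac{49^4}{3\cdot2^{16}}\,g\rho^{3/5}\ge g\rho^{3/5}.\qquad∎$$

A star can be moved within the sumset. If $F\subseteq a+B$, then $F+(a'-a)\subseteq A+B$ for every $a'\in A$. Likewise, if $F\subseteq A+b$, then $F+(b'-b)\subseteq A+B$ for every $b'\in B$. The next lemma counts the elements so obtained.

**Lemma 7.** Let $F_1,\dots,F_h$ be disjoint finite subsets of a $g$-Sidon set $S$, and put $\sigma=\sum_j|F_j|$. Let $Y$ be a finite set. Suppose that for each $j$ there are $m$ distinct elements $d$ with $F_j+d\subseteq Y$. Then
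$$\sigma\le\frac{|Y|}{m}+h\sqrt{g|Y|}.\tag{8}$$
If $m\ge2$, then also
$$\sigma\le\frac{|Y\setminus S|}{m-1}+hg+h\sqrt{g|Y|}.\tag{9}$$

*Proof.* Consider two of the $hm$ translates, $F_j+d$ and $F_{j'}+d'$, with $(j,d)\ne(j',d')$. If $d=d'$, then $j\ne j'$ and the translates are disjoint. If $d\ne d'$, their intersection lies in $(S+d)\cap(S+d')$, so it has at most $g$ elements. Lemma 5 gives $m\sigma\le|Y|+hm\sqrt{g|Y|}$, which is (8).

For (9), keep $m-1$ nonzero shifts $d$ for each $j$. Each set $(F_j+d)\setminus S$ has at least $|F_j|-g$ elements and lies in $Y\setminus S$. Lemma 5 now gives
$$(m-1)(\sigma-hg)\le|Y\setminus S|+h(m-1)\sqrt{g|Y|}.\qquad∎$$

## 3. Proofs of Theorem 3 and Corollary 4

*Proof of Theorem 3.* Put $Y=A+B$, $\rho=|Y|$ and $m=\min(|A|,|B|)$. Subsets of $g$-Sidon sets are $g$-Sidon. So by Proposition 6(a) we may repeatedly remove from $S\cap Y$ a star of size at least $g\rho^{3/5}$, until fewer than $49g^{1/2}\rho^{9/10}$ elements remain.

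The removed stars are disjoint subsets of $Y$, so their number $h$ is at most $\rho^{2/5}/g$. Each can be shifted into $Y$ by $m$ distinct elements. By (8),
$$|S\cap Y|\le\frac\rho m+h\sqrt{g\rho}+49g^{1/2}\rho^{9/10}\le\frac\rho m+50g^{1/2}\rho^{9/10}.\qquad∎$$

*Proof of Corollary 4.* Suppose that $R=A+B$ is a small perturbation of $S$, with $|A|,|B|\ge2$. Since $S(X)\le X+1$, there are arbitrarily large $X$ with $S(2X)\le3S(X)$. Let $X\to\infty$ through such values, and put
$$Y=(A\cap[0,X])+(B\cap[0,X]).$$
Then $R\cap[0,X]\subseteq Y\subseteq R\cap[0,2X]$. Therefore
$$|Y|\ge(1-o(1))S(X),\qquad|Y\setminus S|=o(S(2X))=o(|Y|),\qquad g(2X)=o(|Y|^{1/5}).$$
Both summands of $Y$ eventually have at least two elements. Theorem 3, applied to the set $S\cap[0,2X]$, gives
$$(1-o(1))|Y|=|S\cap Y|\le(\tfrac12+o(1))|Y|,$$
a contradiction. ∎

For $d\ne0$, the equation $x^2-y^2=d$ has at most $\tau(|d|)$ solutions in positive integers. So the squares satisfy the hypothesis of Corollary 4, and Conjecture A follows. The corollary also applies to every infinite Sidon set.

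## 4. Polynomial values are nearly Sidon

**Lemma 8.** Let $X\ge2$ and $\varepsilon>0$, and put $S=P\cap[1,X]$.

(a) The set $S$ is $g$-Sidon in $(\mathbb Z,+)$ with $g\ll_{f,\varepsilon}X^\varepsilon$.

(b) If $f$ has at least two distinct complex roots, then $S$ is $g$-Sidon in $(\mathbb Q_{>0},\times)$ with $g\ll_{f,\varepsilon}X^{1/(3k)+\varepsilon}$.

Part (b) uses the theorem of Bombieri and Pila [3]: an absolutely irreducible plane curve of degree $e\ge2$ has $O_{e,\varepsilon}(H^{1/e+\varepsilon})$ integer points in $[0,H]^2$, uniformly in its coefficients. That theorem is not needed when $k=2$.

*Proof.* Fix $q\in\mathbb N$ with $qf\in\mathbb Z[x]$.

(a) It suffices to count integer solutions of $f(x)-f(y)=d$ for $0<|d|\le X$. The integer $j=x-y$ is a nonzero divisor of $qd$. For fixed $j$, the equation $f(y+j)-f(y)=d$ has degree $k-1\ge1$ in $y$. So there are at most $2(k-1)\tau(q|d|)\ll X^\varepsilon$ solutions.

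(b) Let $d\ne1$, and suppose that $S\cap dS$ is nonempty. Then $d=s/s'$ with distinct $s,s'\in S$. It suffices to count the integer zeros of
$$\Phi(x,y)=q\big(s'f(x)-sf(y)\big)$$
in a box $[1,H]^2$ with $H\ll X^{1/k}$.

The polynomial $\Phi$ has at most $k$ nonconstant irreducible factors in $\mathbb Z[x,y]$. Let $G$ be one of them. Its coefficients are $O(X)$, since the height of an integer factor of $\Phi$ is at most $O_k(1)$ times that of $\Phi$ (Gelfond's inequality [2, §1.6]). The top-degree form of $G$ divides $s'x^k-sy^k$ over $\mathbb Q$. This form is therefore squarefree and divisible by neither $x$ nor $y$. There are four cases.

*$G$ is not absolutely irreducible.* Its factors over $\overline{\mathbb Q}$ define distinct Galois conjugate curves, and a rational zero of $G$ lies on all of them. By Bézout's theorem there are at most $k^2$ such zeros.

*$G$ is linear.* Then $s'f(x)=sf(\alpha x+\beta)$ identically, for some rationals $\alpha\ne0$ and $\beta$. The map $z\mapsto\alpha z+\beta$ permutes the roots of $f$. They form a finite set of positive diameter, so $|\alpha|=1$. Comparing leading coefficients gives $s'=s\alpha^k$. As $s,s'>0$, this forces $s=s'$. So this case does not occur.

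*$G$ is absolutely irreducible of degree at least $3$.* By Bombieri–Pila it has $O(H^{1/3+\varepsilon})$ zeros in the box.

*$G$ is absolutely irreducible of degree $2$.* Write
$$G=c_1x^2+c_2xy+c_3y^2+c_4x+c_5y+c_6.$$
The properties of the top-degree form give $c_1\ne0$ and $\delta:=c_2^2-4c_1c_3\ne0$. Put
$$\eta=c_2c_4-2c_1c_5,\qquad\kappa=\eta^2-\delta(c_4^2-4c_1c_6),$$
$$W=2c_1x+c_2y+c_4,\qquad Z=\delta y+\eta.$$
Then $4c_1\delta G=\delta W^2-Z^2+\kappa$, and $\kappa\ne0$ by absolute irreducibility. The map $(x,y)\mapsto(Z,W)$ is injective. So it suffices to count integer solutions of
$$Z^2-\delta W^2=\kappa,$$
where $|Z|,|W|,|\delta|,|\kappa|\le X^{O(1)}$.

If $\delta$ is a square, factoring the left side gives at most $2\tau(|\kappa|)$ solutions. Otherwise $\xi=Z+W\sqrt\delta$ generates an ideal of norm $|\kappa|$ in the ring of integers of $\mathbb Q(\sqrt\delta)$. There are at most $\tau(|\kappa|)$ such ideals. If $\delta<0$, each has at most six generators. If $\delta>0$, then $X^{-O(1)}\le|\xi|\le X^{O(1)}$, and the fundamental unit is at least $(1+\sqrt5)/2$. So each ideal has $O(\log X)$ generators in this range. In every event there are $O(X^\varepsilon)$ solutions.

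Summing over the factors $G$ proves (b). ∎

## 5. Proof of Theorem 1

The proof of Corollary 4 used sums as large as $2X$. To get the sharp constant, we cut the region $a+b\le X$ into rectangles.

Let $X$ be large, and put
$$N=X^{1/k},\qquad L=\lceil N^{1/20}\rceil,\qquad S=P\cap[1,X],\qquad Y=R\cap[0,X].$$
Since $X/L\to\infty$, we may assume that $A$ and $B$ each have at least $m$ elements in $[0,X/L]$. By Lemma 8(a), $S$ is $g$-Sidon with $g\ll X^\varepsilon$. If $|Y|>mP(X)$, then (2) holds with no error term. So we may assume that
$$|Y|\le\rho:=mP(X)\ll N.$$

Let $T=R\cap P\cap[0,X-X/L]$. By (1),
$$(R\cap P)(X)\le|T|+O(N/L).\tag{10}$$
For $0\le j<L$ define
$$A_j=A\cap\Big[0,\ X-\frac{(j+1)X}{L}\Big],\qquad B_j=B\cap\Big[\frac{jX}{L},\ \frac{(j+1)X}{L}\Big).$$
Then $A_j+B_j\subseteq Y$, so $|A_j+B_j|\le\rho$.

Suppose that $a+b\in T$ with $a\in A$ and $b\in B$. Then $b\in B_j$ for some $j$, and $a\le X-X/L-jX/L$, so $a\in A_j$. We may therefore partition $T$ into sets $T_j\subseteq A_j+B_j$.

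Using Proposition 6(a), remove from each $T_j$ stars of size at least $g\rho^{3/5}$ until fewer than $49g^{1/2}\rho^{9/10}$ elements of $T_j$ remain. Let $F_1,\dots,F_h$ be all the stars removed, over all $j$. They are disjoint subsets of $T$, so $h\le\rho^{2/5}/g$.

Suppose that $F_i\subseteq a+B$ with $a\in A$. For every $a'\in A\cap[0,X/L]$, the set $F_i+(a'-a)$ lies in $R$. Its elements are at most $X-X/L+a'\le X$, so it lies in $Y$. The case $F_i\subseteq A+b$ is symmetric. Thus each $F_i$ can be shifted into $Y$ by $m$ distinct integers, and (8) gives
$$|T|\le\frac{|Y|}{m}+\rho^{9/10}+49Lg^{1/2}\rho^{9/10}.$$
By (10) and the choice of $L$,
$$(R\cap P)(X)\le\frac{R(X)}m+O\big(N^{19/20}X^\varepsilon\big).$$
Since $R(X)=(R\cap P)(X)+(R\setminus P)(X)$, this is (2).

Finally,
$$(R\triangle P)(X)=P(X)+(R\setminus P)(X)-(R\cap P)(X),$$
so (3) follows from (2) with $m=2$. ∎

## 6. Proof of Theorem 2

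Suppose first that $f$ has at least two distinct roots. We apply Section 2 in the group $(\mathbb Q_{>0},\times)$. Fix a small $\varepsilon>0$, let $X$ be large, and put
$$N=X^{1/k},\qquad S=P\cap[1,\lambda X],\qquad Y=R\cap[1,\lambda X],\qquad T=R\cap P\cap[1,X].$$
We may assume that $|Y\setminus S|\le(m-1)P(X)$, since otherwise (4) is immediate. Hence $|Y|\ll N$. By Lemma 8(b), for large $X$ the set $S$ is $g$-Sidon with $g=N^{1/3+\varepsilon}$.

Note that $\lambda>1$. For integers $0\le j\le\log X/\log\lambda$ define
$$A_j=A\cap[\lambda^j,\lambda^{j+1}),\qquad B_j=B\cap[1,X/\lambda^j].$$
Then $A_jB_j\subseteq Y$, and $T$ can be partitioned into $O(\log X)$ sets $T_j\subseteq A_jB_j$. An integer $y$ has at most $\tau(y)$ representations as $ab$. So for large $X$,
$$|A_j||B_j|\le\sum_{y\in Y}\tau(y)\le p:=N^{1+\varepsilon}.$$

Using Proposition 6(b), remove from each $T_j$ stars of size at least $gp^{1/2}\ge N^{5/6}$ until fewer than $33g^{1/2}p^{3/4}$ elements of $T_j$ remain. The total number of remaining elements is
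$$O\big(g^{1/2}p^{3/4}\log X\big)=O\big(N^{11/12+2\varepsilon}\big).$$
The removed stars are disjoint subsets of $T$, so their number is $h\ll N^{1/6}$.

Suppose that a removed star $F$ lies in $aB$, with $a\in A$. For $1\le i\le m$ we have $(a_i/a)F\subseteq R$ and $a_i/a\le a_m/a_1\le\lambda$. Hence $(a_i/a)F\subseteq Y$. The case $F\subseteq Ab$ is symmetric. So (9) applies, and its error terms satisfy
$$hg+h\sqrt{g|Y|}\ll N^{1/2+\varepsilon}+N^{5/6+\varepsilon}.$$
We conclude that
$$|T|\le\frac{|Y\setminus S|}{m-1}+O\big(N^{11/12+2\varepsilon}\big).$$
Since $|Y\setminus S|=(R\setminus P)(\lambda X)$ and $N^{2\varepsilon}\le X^\varepsilon$, this is (4).

By (4) and $m\ge2$,
$$(R\triangle P)(\lambda X)\ge(R\setminus P)(\lambda X)+(P\setminus R)(X)\ge(1-o(1))P(X).$$
By (1), $P(X)\sim\lambda^{-1/k}P(\lambda X)$, and (5) follows. The polynomial $x^k+1$ has $k\ge2$ distinct roots, so Conjecture B holds.

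Suppose finally that $f$ has only one complex root. That root is rational, so $f(x)=\gamma(ux+v)^k$ with $\gamma\in\mathbb Q_{>0}$, $u\in\mathbb N$ and $v\in\mathbb Z$. The set
$$P'=\{\gamma y^k:y\in\mathbb N,\ y\equiv v \pmod u\}\subseteq\mathbb N$$
differs from $P$ in finitely many elements. It is closed under multiplication by $(u+1)^k$. Therefore $P'=\{1,(u+1)^k\}\cdot P'$ is multiplicatively reducible. ∎

**Remark.** We do not claim that the error exponents are optimal. The exponent $9/10$ in Theorem 3 cannot be lowered below $3/4$. To see this, split a basis of $\mathbb Z^{2m}$ into two sets $A,B$ of size $m$. Take a bipartite graph on $A\cup B$ with no $4$-cycle and $\gg m^{3/2}$ edges. The sums along its edges form a $1$-Sidon set, while $|A+B|=m^2$.
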